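\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\HR}{\vec H^{\mathbb R}}
\newcommand{\HC}{\vec H^{\mathbb C}}
\newcommand{\HA}{\vec{\mathcal H}^{\mathbb R}}
\newcommand{\bs}{\bar s}

\begin{document}

\title[Real monotone and mixed double Hurwitz numbers]{Sharp asymptotics for real monotone and mixed double Hurwitz numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ding and He defined real monotone and real mixed double Hurwitz numbers, and estimated their growth under parity and size conditions on the two ramification profiles. We determine the logarithmic asymptotics of these numbers for all profiles and all genera, with an error linear in the degree. Relative to arbitrary splittings, the real monotone numbers are logarithmically equivalent to the complex ones, which doubles the known lower bound for the logarithm. The only exception is genus zero with trivial profiles, where we give a closed formula. We also prove estimates that are uniform in the genus and in the number of monotone branch points. They show that the equivalence persists exactly as long as the genus is sublinear in the degree.
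\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\lambda$ and $\mu$ be partitions of $d$, let $g\ge0$, and put $r=l(\lambda)+l(\mu)+2g-2$. A genus $g$ cover of the sphere with labelled sheets, profiles $\lambda,\mu$ over $0,\infty$, and $r$ simple branch points is described by a factorization in the symmetric group involving $r$ transpositions $(a_i\,b_i)$, $a_i<b_i$. The number $\HC_g(\lambda,\mu;k)$ of factorizations with $b_1\le\dots\le b_k$ is a mixed double Hurwitz number \cite{GGN16}. It is the classical double Hurwitz number when $k=0$, and the monotone double Hurwitz number $\HC_g(\lambda,\mu)$ of Goulden, Guay-Paquet and Novak \cite{GGN14} when $k=r$. We never divide by $d!$. The growth of the monotone numbers in fixed genus was studied in \cite{GGN17}, and the one-part case in high genus in \cite{BL}.

The number of real covers depends on the signs of the branch points. Using the tropical formulas of \cite{GMR,MR}, Rau \cite{Rau} proved under a parity condition that real and complex double Hurwitz numbers are logarithmically equivalent when parts equal to $1$ are added to $\lambda$ and $\mu$. Ding \cite{Ding} showed that the condition is unnecessary. Ding, Li, Liu and Yan \cite{DLLY} recently gave lower bounds for these numbers that are uniform in degree and genus.

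The monotone version of the problem is due to Ding and He \cite{DH}. For a sequence of signs $S\in\{+,-\}^r$ they defined the real $k$-mixed number $\HR_g(\lambda,\mu;S,k)$, recalled in Definition \ref{def:fact}. It depends on the order of the signs. Call $S$ \emph{simple} if it has the form $(+,\dots,+,-,\dots,-)$, and put
\begin{gather*}
\HR_g(\lambda,\mu)=\min_{S\text{ simple}}\HR_g(\lambda,\mu;S,r),\qquad
\HA_g(\lambda,\mu)=\min_{S}\HR_g(\lambda,\mu;S,r),\\
\HA_g(\lambda,\mu;k)=\min_{S}\HR_g(\lambda,\mu;S,k).
\end{gather*}
The first two are the real monotone numbers relative to simple and to arbitrary splittings.

The main theorem of \cite{DH} says that the first and third numbers are logarithmically equivalent to complex ones, and that the logarithm of the second is asymptotically at least $\frac12d\log d$, half of the complex value. Each statement has restrictive hypotheses. At most two odd parts of $\lambda$ and $\mu$ may have odd multiplicity, and certain inequalities between parts are imposed. In the monotone cases no odd part other than $1$ may be repeated. In the mixed case $k$ is fixed and is at most the number of even parts.

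\subsection{Results}
Throughout, $n$ is the sum of all parts larger than $1$ in $\lambda$ and in $\mu$. Our first theorem removes all the hypotheses above and finds the true growth for arbitrary splittings.

\begin{theorem}\label{thm:main}
Fix $g\ge0$ and partitions $\lambda,\mu$ with $|\lambda|=|\mu|$. Put $\lambda^{[m]}=(\lambda,1^m)$ and $\mu^{[m]}=(\mu,1^m)$, and let $m\to\infty$.
\begin{enumerate}
\item Both $\log\HR_g(\lambda^{[m]},\mu^{[m]})$ and $\log\HC_g(\lambda^{[m]},\mu^{[m]})$ equal $m\log m+O(m)$.
\item We have
\[
\log\HA_g(\lambda^{[m]},\mu^{[m]})=
\begin{cases}
m\log m+O(m)&\text{if }(g,n)\ne(0,0),\\
\frac12m\log m+O(m)&\text{if }(g,n)=(0,0).
\end{cases}
\]
\item Uniformly for all $k$ smaller than the number of simple branch points, both $\log\HA_g(\lambda^{[m]},\mu^{[m]};k)$ and $\log\HC_g(\lambda^{[m]},\mu^{[m]};k)$ equal $(3m-k)\log m+O(m)$.
\end{enumerate}
\end{theorem}

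For $g=n=0$, Ding and He showed that only zigzag covers with weights $1$ and $2$ contribute to their lower bound, and in that sense called the bound optimal \cite[Section 3.3]{DH}. We prove that the order $\frac12d\log d$ is correct for the Hurwitz number itself, which we compute exactly in Theorem \ref{thm:exact}. For instance,
\[
\HA_0(1^{2m+1},1^{2m+1})=(2m+1)!!\sum_{i=0}^m\binom mi\frac1{2i+1}.
\]

The other statements follow from an estimate in which all the data may vary.

\begin{theorem}\label{thm:uniform}
There is an absolute constant $c>0$ with the following property. Let $\lambda,\mu$ be partitions of $d$ with $n+1\le cd$. Let $g\ge0$, $0\le k\le r$ and $S\in\{+,-\}^r$. If $(g,n,k)=(0,0,r)$, assume that no $30$ consecutive entries of $S$ alternate. Put $E=d+n\log d+g\log\log d$. Then, with absolute implied constants,
\begin{align}
\log\HR_g(\lambda,\mu;S,k)&=(d+g+r-k)\log d+O(E),\label{eq:real}\\
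\log\HC_g(\lambda,\mu;k)&=(d+2g+r-k)\log d+O(E).\label{eq:complex}
\end{align}
\end{theorem}

Thus for $n=o(d)$ the real and complex numbers are logarithmically equivalent if and only if $g=o(d)$ (Corollary \ref{cor:range}). The condition $n=o(d)$ cannot be dropped, and the difference $O(m)$ between the real and complex logarithms in Theorem \ref{thm:main} cannot in general be reduced to $o(m)$ (Proposition \ref{prop:sharp}). We do not claim that the term $g\log\log d$ is optimal.

The proof does not use tropical covers. We view a real factorization as a sequence of edge insertions and deletions in a graph whose vertices carry moving tokens. The factorizations behind the bound $\frac12d\log d$ in \cite{DH} have boundedly many places at which the next two sheets can be attached. We first build a connected piece with linearly many such places. When the signs alternate, this construction leaves behind one unwanted cycle. A handle, a nontrivial part of $\lambda$ or $\mu$, or a single non-monotone step is enough to dispose of it. Without any of these it can never be removed, which explains the exception.

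\subsection{Organization of the paper}
Section \ref{sec:2} sets up the graph description. Section \ref{sec:3} contains the constructions needed for the lower bounds. In Section \ref{sec:4} we prove \eqref{eq:real} and treat the exceptional case. In Section \ref{sec:5} we prove \eqref{eq:complex}, deduce Theorem \ref{thm:main}, and discuss sharpness.

\section{Real factorizations revisited}\label{sec:2}

\subsection{Preliminaries on factorizations}

\begin{definition}[\cite{DH}]\label{def:fact}
A \emph{factorization} of type $(g,\lambda,\mu)$ is a tuple $(\sigma_1,\tau_1,\dots,\tau_r,\sigma_2)$ that generates a transitive subgroup of $\mathcal S_d$, where $\sigma_1,\sigma_2$ have cycle types $\lambda,\mu$, each $\tau_i=(a_i\,b_i)$ is a transposition with $a_i<b_i$, and $\sigma_2\tau_r\cdots\tau_1\sigma_1=\mathrm{id}$. It is \emph{$k$-mixed} if $b_1\le\dots\le b_k$, and \emph{monotone} if it is $r$-mixed. Put $\pi_i=\tau_i\cdots\tau_1\sigma_1$.

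Let $S=(s_1,\dots,s_r)$ and $s_0=+$. A \emph{real factorization} of type $(g,\lambda,\mu;S)$ is a factorization together with an involution $\gamma$ such that
\begin{equation}\label{eq:reality}
\gamma_i\pi_i\gamma_i=\pi_i^{-1}\qquad(0\le i\le r).
\end{equation}
Here $\gamma_0=\gamma$, and $\gamma_i$ equals $\gamma_{i-1}$ if $s_i=s_{i-1}$ and $\gamma_{i-1}\pi_{i-1}$ otherwise. The number of $k$-mixed real factorizations is $\HR_g(\lambda,\mu;S,k)$.
\end{definition}

Step $i$ is a \emph{join} if $\tau_i$ unites two cycles of $\pi_{i-1}$, and a \emph{cut} otherwise. The \emph{clusters} at time $i$ are the orbits of $\langle\sigma_1,\tau_1,\dots,\tau_i\rangle$. A factorization has $l(\lambda)+g-1$ joins, and $l(\lambda)-1$ of them unite two clusters. We call the other joins \emph{internal}. So the genus is the number of internal joins.

\subsection{Real factorizations via signed graphs}
Walks on involutions and pairs of involutions have been used for real Hurwitz numbers in \cite{GMR,KLN}. We need a version that follows the labels through the changes of sign. Write $\bs=-s$.

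A \emph{state} is a graph with signed edges in which each vertex meets at most one edge of each sign, together with $d$ distinct \emph{tokens}, one on each vertex. Equivalently, it is a pair $(M_+,M_-)$ of involutions of the set of tokens. A vertex is \emph{$s$-free} if it meets no $s$-edge.

The components of a state are paths and even circuits. A \emph{$p$-path} has $p$ vertices; if $p$ is odd, it has an $s$-free end for either $s$. Isolated vertices and double edges are the \emph{trivial} components.

An \emph{evolution} consists of an initial state and $r$ steps. Step $i$ has two parts.
\begin{itemize}
\item If $s_i\ne s_{i-1}$, the two tokens on every $s_i$-edge change places. We call this a \emph{turn}.
\item Then one $s_i$-edge is deleted, or one is inserted between two $s_i$-free vertices. The transposition of the tokens at its ends is $\tau_i$.
\end{itemize}

\begin{lemma}\label{lem:model}
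Evolutions with tokens $1,\dots,d$ correspond bijectively to tuples $(\gamma,\sigma_1,\tau_1,\dots,\tau_r)$ with $\gamma^2=\mathrm{id}$ that satisfy \eqref{eq:reality}. After step $i$, a $p$-path carries one $p$-cycle of $\pi_i$, and a circuit with $2p$ vertices carries two $p$-cycles.
\end{lemma}

\begin{proof}
Start from $M_-=\gamma$ and $M_+=\sigma_1\gamma$. The latter is an involution exactly when \eqref{eq:reality} holds for $i=0$. We check by induction that $M_{\bs_i}=\gamma_i$ and $M_{s_i}=\pi_i\gamma_i$ after step $i$.

Put $s=s_i$. A turn replaces $M_{\bs}$ by $M_sM_{\bs}M_s=\gamma_{i-1}\pi_{i-1}=\gamma_i$, and it keeps $M_s=\gamma_{i-1}=\pi_{i-1}\gamma_i$. So, with or without a turn, we reach $M_{\bs}=\gamma_i$ and $M_s=\pi_{i-1}\gamma_i$. Now \eqref{eq:reality} says that $\tau_iM_s$ is an involution. This means that $\tau_i$ is a cycle of $M_s$ or exchanges two fixed points of $M_s$. The last assertion follows from $\pi_i=M_sM_{\bs}$.
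\end{proof}

In particular, connecting two paths and breaking a circuit are joins. Closing a path and deleting an edge of a path are cuts.

\subsection{Monotonicity condition and pivots}
For lower bounds we work with $d$ unnumbered tokens and a fixed permutation $\sigma_1$ of them, of type $\lambda$. A token is \emph{fresh} until it first occurs in a transposition. A cycle of $\sigma_1$ is \emph{new} while all its tokens are fresh, and \emph{in play} afterwards. A \emph{new token} is a new fixed point of $\sigma_1$. We list these fixed points once and for all, and always bring them into play in that order. A real factorization obeying these conventions is a \emph{scheme}.

A \emph{block} is a sequence of consecutive steps whose transpositions all contain one token, the \emph{pivot}, which is fresh when the block begins.

\begin{lemma}\label{lem:label}
Suppose there are $X$ schemes of type $(g,\lambda,\mu;S)$ whose first $k$ steps can be divided into at most $B$ blocks. Then
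\[
\HR_g(\lambda,\mu;S,k)\ge\frac{d!}{2^d\,n!}\cdot\frac X{d^B}.
\]
\end{lemma}

\begin{proof}
Number the tokens of a scheme uniformly at random. Let $U_j$ be the set of tokens occurring in the first $j$ blocks. The $j$-th pivot is not in $U_{j-1}$, so the event that it is the largest element of $U_j$ is independent of the relative order on $U_{j-1}$. All these events hold with probability $\prod_j|U_j|^{-1}\ge d^{-B}$, and then the factorization is $k$-mixed.

Conversely, the numbered factorization determines the numbering of the fixed points, up to exchanging two that come into play at the same step. So it arises at most $2^dn!$ times.
\end{proof}

Suppose that a part of a construction has $B$ blocks and, whatever was chosen before, admits at least $X$ sequences of transpositions. We then say that it has \emph{gain} at least $X/d^B$. Gains multiply. We shall often use
\begin{equation}\label{eq:factorial}
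x^x\ge x!\ge d^xe^{-d}\qquad(x=0,1,2,\dots).
\end{equation}

A component made of new cycles is affected only by turns, which are invertible. We may therefore prescribe it at the moment of its first use. Thus we can call on a new isolated vertex or a new double edge. We can also present a new $p$-cycle as a path whose first vertex is $s$-free for the current sign $s$: write the cycle as $x\mapsto x+1$ on $\mathbb Z/p$, and take $M_s(x)=-x$ and $M_{\bs}(x)=-x-1$.

\section{Constructions for the lower bounds}\label{sec:3}

\subsection{Elementary moves}
If two tokens occupy two isolated vertices, a $2$-path or a double edge, then their transposition is allowed for either sign. We call this step a \emph{toggle}.

\begin{construction}\label{con:moves}
In each of the following moves, every transposition contains the pivot.
\begin{itemize}
\item \emph{Opening} (any two signs). Toggle two new tokens twice; one of them is the pivot. Start from two isolated vertices if the signs agree, and from a double edge otherwise. Both tokens end up isolated. With a suitable start, the same can be done with any positive even number of toggles.
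\item \emph{Link} (any two signs). Toggle an isolated pivot twice with another isolated token. The two stay isolated if the signs agree, and form a double edge otherwise.
\item \emph{Waiting block} (any four signs). Make an opening, then link its pivot to an isolated vertex that was already in play. The number of clusters in play is unchanged, and the number of isolated vertices in each of them does not decrease.
\item \emph{Leaf} (sign $s$). Connect a new isolated pivot to an $s$-free vertex.
\item \emph{Probe} (signs $ss$). Connect an $s$-free pivot to an isolated vertex, and delete this edge again.
\item \emph{Walk} (sign $s$, preceded by $\bs$). The turn carries the pivot across its $s$-edge, which is then deleted.
\item \emph{Jump} (signs $s\bs\bs s$). Let the pivot be on an isolated vertex $v$, and let $u\neq v$ be $s$-free. Insert $vu$, probe, and walk. The graph is unchanged and the pivot has landed on $u$.
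\item \emph{Jump with deposit} (signs $s\bs s$). Let $v,u$ be as before, and let $w\ne u,v$ be $\bs$-free. Insert $vu$, insert $vw$, and walk. The pivot has landed on $u$, and the $\bs$-edge $vw$ has been deposited on $w$.
\item \emph{Transfer from $P$ to $P'$} ($p+2$ alternating signs, starting with $s$). Here $P$ is a $p$-path with an $s$-free end $u$, and $P'$ is another path with an $\bs$-free end $w$. A new isolated pivot jumps to $u$ with deposit on $w$, and then walks $p-1$ times. This breaks $P$ into isolated vertices and lengthens $P'$ by one vertex. If $P$ and $P'$ lie in different clusters, no join is internal.
\end{itemize}
\end{construction}

The waiting block is the factorization underlying the universally monotone zigzag covers with weights $1$ and $2$ in \cite[Section 3.3]{DH}. Its gain is at least $I/d$ when $I$ isolated vertices are in play.

\subsection{Arbitrary ramification profiles}

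\begin{lemma}\label{lem:parts}
For any signs, each of the following can be done by a sequence of blocks without internal joins.
\begin{enumerate}
\item Lengthen a $p$-path, $p$ odd, to any size $p'\ge p$, in $p'-p$ steps.
\item In at most $p-2$ steps, reduce a new $p$-cycle, $p\ge2$, to trivial components and one $2$-path or $3$-path on which at most one token is not fresh.
\item In $p+1$ steps, connect a new $p$-cycle, $p\geq 2$, to the cluster of a given isolated vertex, and reduce these $p+1$ vertices to trivial components.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) With signs $s\bs$, attach a leaf to the $s$-free end and connect its pivot to a new isolated vertex. With signs $ss$, delete the $s$-edge of a new double edge and connect its pivot to the $s$-free end. Either way the path gains two vertices. If $p'$ is even, finish with a leaf.

(2) Let $v_1\dots v_p$ be a path with $p\ge3$, let $s$ be the current sign, and let $v_jv_{j+1}$ be its first $s$-edge, so that $j\in\{1,2\}$. Assume that
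\begin{equation}\tag{$*$}
\text{after the turn, if any, the tokens on $v_j$ and on $v_{j+2},\dots,v_p$ are fresh.}
\end{equation}
To \emph{peel} the path, delete $v_jv_{j+1}$ with the token on $v_j$ as pivot. If $j=2$, toggle $v_1v_2$ at the next step. This splits off a trivial component with $j$ vertices in $j$ steps.

Just after the deletion, the remaining path has only one token that is not fresh. This token is on the first vertex, and the first edge has sign $\bs$. By the next peeling there have been $0$, $1$ or $2$ turns. The token is then on vertex number $1$, $2$ or $3$ respectively, and the new value of $j$ is $2$, $1$ or $2$. Hence $(*)$ persists. Peel until at most three vertices remain.

(3) Let $s$ be the current sign. Present the cycle as a path $v_1\dots v_p$ with $v_1$ being $s$-free. Connect $v_1$ to the given vertex $v_0$, with the token on $v_1$ as pivot. If the next sign is $s$, delete this edge again; the path is then in the situation that follows a deletion in (2). If the next sign is $\bs$, the path $v_0v_1\dots v_p$ satisfies $(*)$ with $j=2$. In both cases peel until at most two vertices remain. If two remain, one carries a fresh token, and we toggle them.
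\end{proof}

\subsection{A cluster with many isolated vertices}

\begin{proposition}\label{prop:reservoir}
Let $Q\ge2$ be a power of $2$ with $2n\le Q\le d/1000$. Assume that $(g,n)\ne(0,0)$, or that no $30$ consecutive entries of $S$ alternate. Then for some $t\le229Q$ the first $t$ steps can be performed in blocks, with gain at least $e^{-O(d+n\log d)}$, so that:
\begin{enumerate}
\item the tokens in play form one cluster of size at most $d/2$, which contains all nontrivial cycles of $\sigma_1$ and at least $Q/2$ isolated vertices;
\item $\pi_t$ has cycle type $\mu$;
\item the number $g_0$ of internal joins so far is at most $\min(g,1)$.
\end{enumerate}
The numbers $t$, $g_0$ and the size of the cluster do not depend on the choices.
\end{proposition}

\begin{proof}
Begin with $Q$ openings. They give $Q$ clusters with two isolated vertices each, which we shall merge. At least $Q$ isolated vertices will be in play throughout the merging. Time between operations is filled with waiting blocks. There are $O(Q)$ of these, so by \eqref{eq:factorial} their total gain is at least $(Q/d)^{O(Q)}\ge e^{-O(d)}$.

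Divide the steps $4Q+1,\dots,228Q$ into $7Q$ windows of length $32$, and divide each window into $16$ pairs. Call a window \emph{good} if two consecutive pairs in it read $ss{*}{*}$ or $s\bs\bs s$ for some $s$, where $*$ is any sign. In a window that is not good, the first $30$ signs alternate.

\smallskip
{\bf Case (1):} at least $Q$ windows are good.

In each of $Q-1$ good windows we merge two clusters, using the four signs just described. We reach them by waiting blocks. If two steps are left over, we make an opening and keep its pivot; otherwise we take a new isolated pivot. Choose an ordered pair of distinct clusters among those being merged, with isolated vertices $u$ and $w$. For $ss{*}{*}$, link to $u$ and then to $w$. For $s\bs\bs s$, jump to $u$, probing $w$.

The vertex $u$ stays isolated, at most one isolated vertex is lost, and no join is internal. The openings and mergers form $2Q-1$ blocks and offer $Q!\,(Q-1)!$ choices. By \eqref{eq:factorial} their gain is at least $e^{-2d}$.

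\smallskip
{\bf Case (2):} fewer than $Q$ windows are good.

Then $(g,n)\ne(0,0)$. If $g=0$ and $\mu=(1^d)$, then $\sigma_1$ has a nontrivial cycle. In that event apply Lemma \ref{lem:parts}(2) to it directly after the openings, and set aside the resulting path $P'$ and its cluster.

For some $\varepsilon=\pm1$, there are $3Q$ windows whose first $30$ signs satisfy $s_i=\varepsilon(-1)^i$. Each operation below gets one of these windows and starts at one of its first four steps. Waiting blocks have even length. So if an operation has odd length, the next one starts with the opposite sign.

First attach a leaf to an isolated vertex of each of the $Q$ clusters, taking the clusters in any order. Each cluster now has one $2$-path, and each sign occurs on half of them.

Suppose in general that there are $2q$ clusters with one $2$-path each, $q$ of each sign. Make $q$ transfers between $2$-paths of opposite signs. This is possible whichever sign comes first, it offers $q!^2$ choices, and it leaves $q$ clusters with one $3$-path each. If $q>1$, make a transfer from each $3$-path to a new isolated vertex, in any of $q!$ orders. These transfers have length $5$, so they produce $q/2$ two-vertex paths of each sign, and we can repeat.

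After the rounds $q=Q/2,Q/4,\dots,1$, there is one cluster, whose only nontrivial component is a $3$-path $K$. We have used fewer than $3Q$ windows, and no join was internal. The openings, leaves and transfers form at most $4Q$ blocks. Since $\sum q=Q-1$ and $\sum q\log(Q/q)=O(Q)$, they offer
\[
Q!\prod_q q!^3\ge Q^{4Q}e^{-O(Q)}
\]
choices. Their gain is therefore at least $e^{-O(d)}$. In one more window we deal with $K$.

\emph{Suppose $g\ge1$.} A new isolated pivot jumps to one end of $K$ with deposit on the other end. It is then at an end of a $4$-path, which three walks break into isolated vertices. Exactly one join is internal.

\emph{Suppose $g=0$ and $\mu$ has a part $p\ge2$.} If $p=2$, make a transfer from $K$ to a new isolated vertex. If $p\ge3$, lengthen $K$ by Lemma \ref{lem:parts}(1). This realizes the part $p$.

\emph{Suppose $g=0$ and $\mu=(1^d)$.} Four consecutive turns permute the tokens of a $3$-path by a $3$-cycle. So, by inserting at most two waiting blocks, we can have any prescribed token of a $3$-path on its middle vertex when the next edge is changed.

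If $P'$ is a $3$-path, arrange in this way that both ends carry fresh tokens, and delete the edge of the current sign with its end token as pivot. So we may assume that $P'$ is a $2$-path, of sign $s$ say, carrying a fresh token $f$. If the next sign is $\bs$, attach a leaf to $K$, which makes both ends of $K$ $s$-free. Now the next sign is $s$. Make a transfer from $K$ to $P'$, depositing on the end that does not carry $f$.

This unites the two clusters and leaves a $3$-path on which $f$ is still fresh. Bring $f$ to the middle, delete the edge of the current sign with pivot $f$, and toggle the remaining $2$-path. No join is internal. We used at most $9+1+6+10=26$ steps, so the signs did alternate throughout.

\smallskip
In both cases there is now a single cluster in play. Apply Lemma \ref{lem:parts}(3) to each remaining nontrivial cycle of $\sigma_1$. Then grow each missing nontrivial part of $\mu$ from an isolated vertex, by Lemma \ref{lem:parts}(1). This uses up at most $n$ isolated vertices. All applications of Lemma \ref{lem:parts} together take at most $2n$ steps. Their gain, together with that of the last window, is at least $d^{-2n-O(1)}$. Finally $t\le228Q+2n\le229Q$, and at most $2t+n\le d/2$ tokens are in play.
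\end{proof}

\subsection{Raising the genus}
When $g$ is large, one pivot has to serve for many steps.

\begin{lemma}\label{lem:genus}
Let $N\ge1$ and $h\ge0$. Suppose we are given $100N$ isolated vertices in one cluster, and that $100N$ new tokens are available. For any signs, the next $2h$ steps can be performed in at least $N^{h-100N}$ ways, with at most $100N$ blocks. They involve only the given vertices and $j\le100N$ new tokens, where $j$ depends only on the signs. At the end all of these lie in trivial components of the cluster.
\end{lemma}

\begin{proof}
Cut the signs into $h$ pairs, and let $D_1,\dots,D_q$ be the pairs with unequal signs. For $a<q$, let $W_a$ be the word from $D_a$ to $D_{a+1}$ inclusive. A \emph{run} is a maximal constant subword. The first and last runs of $W_a$ have length one. Between them there is either one even run, or two odd runs separated by even ones. Shorten every run by an even number of letters, to length $1$ or $2$. Then $W_a$ becomes one of
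\[
(0)\ \ s\bs\bs s,\qquad(\mathrm I)\ \ U\bs,\qquad(\mathrm{II})\ \ Us\bs s,
\qquad\text{where }U=s\bs s\,(s\bs\bs s)^i,\ i\ge0.
\]
Call $a$ \emph{hard} if $a<q$ and $W_a$ has type I or II.

The pivot is $x$-free just before it inserts an $x$-edge and just after it deletes one. So the omitted letters can always be spent on probes, and it suffices to treat the shortened words. We perform $U$ as a jump with deposit followed by $i$ jumps, where all landings but the last are on isolated vertices. The net effect is that of a single jump with deposit. We now define two operations. Both start at $D_a$ with an isolated pivot.

\smallskip
\emph{Transport.} This requires a stock of at least $N$ three-vertex paths and $N$ two-vertex paths of each sign.
\begin{itemize}
\item[(0)] Jump to an isolated vertex.
\item[(I)] Deposit on an isolated vertex, land on a $2$-path of sign $\bs$, and walk.
\item[(II)] Deposit on an isolated vertex and land on the $s$-free end of a $3$-path. Insert an $s$-edge to a $2$-path of sign $\bs$, and walk twice.
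\end{itemize}
In each case the pivot ends isolated, and the final graph is isomorphic to the initial one. So half of the steps of $W_a$ are insertions. Each insertion offers at least $N$ choices.

\smallskip
\emph{Cleaning.} This removes a $3$-path $K$, and requires $a+1$ to be hard.
\begin{itemize}
\item[(0)] Jump to the $s$-free end of $K$.
\item[(I)] Deposit on one end of $K$, land on the other, and walk.
\item[(II)] Deposit and land as in (I), close the resulting $4$-path by an $s$-edge, and walk twice.
\end{itemize}
Write $D_{a+1}=y\bar y$. In each case the pivot is now on the $\bar y$-free end of a $3$-path. Since $a+1$ is hard, $D_{a+1}$ is followed by some pairs $\bar y\bar y$ and then by a pair $y{*}$. Spend the former on probes, and the latter on a walk and a toggle. Only trivial components remain of $K$.

A cleaning covers at most three unequal pairs. All but at most $12$ of its steps belong to probes or to jumps onto isolated vertices. So a cleaning of $l$ pairs offers at least $N^{l-6}$ choices.

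\smallskip
We now process the pairs from left to right. An equal pair outside an operation is spent on a probe. At the start, and after each leaf, link or cleaning, the next step takes a new isolated pivot. If there are fewer than $20N$ hard indices, go directly to stage (d).
\begin{itemize}
\item[(a)] An unequal pair allows one leaf of each sign. Use $2N$ unequal pairs to create $2N$ two-vertex paths of each sign. Use $N$ more to turn half of them into $3$-paths.
\item[(b)] Perform transports as long as more than $16N$ hard indices remain.
\item[(c)] Use $N$ unequal pairs to turn the remaining $2$-paths into $3$-paths. There are now $4N$ three-vertex paths, and at least $15N-1$ hard indices remain.
\item[(d)] Let $D_a$ be the next unequal pair. If a $3$-path is left and $a+1$ is hard, clean. Otherwise, if $a<q$ and none of $a,a+1,a+2$ is hard, use $W_a$ to jump to an isolated vertex. Otherwise spend $D_a$ on a link. Repeat.
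\end{itemize}
Suppose a $3$-path survived stage (d). Let $e$ be a hard index such that $D_{e-1}$ belongs to this stage. By the rules, $D_{e-1}$ is covered by a cleaning. There are at most $4N$ cleanings, so the stage contains at most $12N+1$ hard indices. This is less than $15N-1$, a contradiction.

Stage (d) contains fewer than $20N$ hard indices, so there are at most $60N+1$ links. There are also at most $8N$ leaves and $4N$ cleanings. Hence there are at most $100N$ blocks, each bringing in one new token. At most $62N+1$ isolated vertices are used up, so every choice of an isolated vertex has at least $N$ possibilities. Finally, all but at most $4N+(60N+1)+24N\le100N$ pairs contribute a factor $N$.
\end{proof}

For steps that are not subject to monotonicity no blocks are needed. Part (2) of the next lemma is Rau's count of zigzag covers \cite[Section 5]{Rau}, written in our language.

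\begin{lemma}\label{lem:free}
For any signs, the following can be done so that all vertices involved end in trivial components.
\begin{enumerate}
\item Perform $2h$ steps on $4N+2$ isolated vertices, $N\geq 3$, in at least $(N/e)^{3h-6N}$ ways.
\item Connect $2z$ new tokens to the cluster of an isolated token $x_0$ in $4z$ steps, in at least $z!^4$ ways.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Reserve $2N$ vertices for each sign, and group the steps of that sign into batches of $2N$. In each batch insert a perfect matching and delete it again. This can be done in at least $N!^3$ ways. The number of steps left over is even and less than $4N$. Spend them on toggles of the last two vertices.

(2) Call the new tokens $x_1,y_1,\dots,x_z,y_z$. Toggle the pairs $x_iy_i$ in order, and then again in any order. Choose the initial state so that all these tokens end up isolated. Next choose an ordering $i_1,\dots,i_z$ of $1,\dots,z$. Toggle the disjoint pairs $x_0y_{i_1},x_{i_1}y_{i_2},\dots,x_{i_{z-1}}y_{i_z}$ in any order, and then again in any order.
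\end{proof}

\section{Asymptotics for real monotone and mixed double Hurwitz numbers}\label{sec:4}

\subsection{Case I: the general case}
The upper bound needs no assumption.

\begin{proposition}\label{prop:upper}
For all $g,\lambda,\mu,S,k$ we have $\HR_g(\lambda,\mu;S,k)\le16^d4^r\,d^{\,d+g+r-k}$.
\end{proposition}

\begin{proof}
There are at most $8^dd!/l!\le8^dd^{d-l}$ states with $l$ components. Indeed, a state with ordered components is described by a list of the tokens, a composition of $d$, and, for each component, its first sign and whether it is closed. There are at most $2^{d+r}d^{r-k}$ sequences $(b_1,\dots,b_r)$ with $b_1\le\dots\le b_k$.

Call a step \emph{merging} if it connects two different paths. Any other step is a deletion or closes a path, so it is determined by $b_i$ and the current state. Suppose the initial state has $l$ components, of which $q$ are circuits. Then $l(\lambda)=l+q$. By transitivity each of these circuits is broken at some step, and that step is a join. Merging steps are joins as well, so there are at most $(l(\lambda)+g-1)-q=l+g-1$ of them.

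Choose the positions of the merging steps in at most $2^r$ ways, and each of their $a_i$ in at most $d$ ways. Summing over $1\le l\le d$ gives the bound.
\end{proof}

\begin{proof}[Proof of \eqref{eq:real}]
Since $r\le2d+2g$, Proposition \ref{prop:upper} gives the upper bound.

For the lower bound put $N=\lceil d/\log d\rceil$. We have $d\ge1/c$, so for small $c$ we get $10^6(N+n+2)\le d/2$ and $r\ge d$. We make two reductions, each of which changes the claimed bound by $O(E)$.

First suppose $g=n=0$ and $k<r$. A real $k$-mixed factorization of type $(0,(1^d),(2,1^{d-2}))$ for the first $r-1$ signs can be completed by a toggle. So we may replace $\mu$ by $(2,1^{d-2})$. Second, $\HR_g(\lambda,\mu;S,k)$ is non-increasing in $k$, so we may assume $k\ge10^6(N+n)$.

Let $Q$ be the largest power of $2$ with $1000Q\le\min(k,d)$. Then $Q\ge500(N+n)$. Apply Proposition \ref{prop:reservoir}. It takes $t\le k$ steps, provides at least $250N$ isolated vertices, and leaves $u\ge d/2$ new tokens. On the tokens in play we have a transitive factorization of genus $g_0$, whose profiles are $\lambda$ and $\mu$ with $u$ ones removed. Hence
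\[
r-t=2u+2h,\qquad\text{where }h=g-g_0.
\]
Take $u_0\in\{100N+2,100N+3\}$ with the parity of $u$, and put
\[
z=\min\Big\{\frac{u-u_0}2,\Big\lfloor\frac{r-k}4\Big\rfloor\Big\},\qquad
h'=\min\Big\{h,\Big\lfloor\frac{r-k-4z}2\Big\rfloor\Big\}.
\]
Then
\begin{equation}\label{eq:split}
0\le r-k-4z-2h'\le2u_0.
\end{equation}
Indeed, the middle term is at most $3$ if either minimum is attained by its second entry. Otherwise it equals $t-k+2u_0$.

We continue in five stages. Stages (2)--(5) use disjoint sets of isolated vertices.
\begin{enumerate}
\item Make $(u-u_0)/2-z$ waiting blocks.
\item Perform $2(h-h')$ steps by Lemma \ref{lem:genus}. They bring in $j\le100N$ new tokens.
\item Bring in $u_0-j\ge2$ new tokens in $2u_0$ steps. To do so, make $\lfloor(u_0-j)/2\rfloor$ waiting blocks, with $2j$ extra toggles in the first opening. If $u_0-j$ is odd, also link a new isolated pivot.
\item Perform $2h'$ steps by Lemma \ref{lem:free}(1).
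\item Bring in the last $2z$ tokens by Lemma \ref{lem:free}(2).
\end{enumerate}
These stages use exactly $u$ new tokens and $2u+2h$ steps. They end with one cluster and do not change the nontrivial cycles. So we obtain schemes of type $(g,\lambda,\mu;S)$. By \eqref{eq:split}, stage (3) ends at a time between $k$ and $k+2u_0$. In particular the first $k$ steps are divided into blocks.

Stage (1) has at most $\min(d,k+2u_0)=O(Q)$ blocks, each of gain at least $Q/(2d)$. Its gain is thus at least $e^{-O(d)}$. Stages (2) and (3) together have gain at least $N^{h-h'}d^{-O(N)}$. By \eqref{eq:factorial} and \eqref{eq:split}, the total gain is at least
\[
e^{-O(d+n\log d)}\,N^{h-h'}(N/e)^{3h'-6N}z!^4\ \ge\ d^{\,h+2h'+4z}e^{-O(E)}\ \ge\ d^{\,g+r-k}e^{-O(E)}.
\]
Lemma \ref{lem:label} completes the proof.
\end{proof}

\subsection{Case II: genus zero and trivial profiles}

\begin{theorem}\label{thm:exact}
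Let $d\ge3$ and $A_d=\HA_0(1^d,1^d)$. The minimum defining $A_d$ is attained at the alternating sequences, and for $m\ge1$
\[
A_{2m+1}=(2m+1)!!\sum_{i=0}^m\binom mi\frac1{2i+1},\qquad
A_{2m+2}=A_{2m+1}+2^m(2m+1)!!.
\]
In particular $\log A_d=\frac12d\log d+O(d)$.
\end{theorem}

The first values are $4,10,28,88,288$. The four factorizations for $d=3$ also appear in \cite[Section 3.1]{DH}.

\begin{proof}
Consider a real monotone factorization for an alternating $S$. It has no internal join. Call a time $t<r$ \emph{clean} if every nontrivial component after step $t$ contains $b_{t+1}$. There are no nontrivial components at time $r$, and we call it clean too.

The tokens of a nontrivial component at time $t$ have all been used, so they are at most $b_t$. Hence, if a nontrivial component exists at a clean time $t$, then $t<r$, $b_{t+1}=b_t$, and the component contains $b_t$.

\smallskip
\emph{Every time is clean.} If not, let $t$ be the last time that is not clean. Put $b=b_{t+1}$ and $s=s_{t+1}$, and let $K$ be a nontrivial component at time $t$ that does not contain $b$. Since $t+1$ is clean, step $t+1$ must connect the vertex $v$ carrying $b$ to $K$ by an $s$-edge. The result is a path, and $b_{t+2}=b$.

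If $v$ has an $\bs$-edge, step $t+2$ is a walk that separates $b$ from $K$, and $t+2$ is not clean. So step $t+2$ inserts an $\bs$-edge at $v$. Then $b_{t+3}=b$, and step $t+3$ is a walk across the $s$-edge. If step $t+2$ produced a path, this walk separates $b$ from the new $\bs$-edge, and $t+3$ is not clean. If it produced a circuit, step $t+3$ is an internal join. Both are contradictions.

\smallskip
\emph{We have $\tau_{2j+1}=\tau_{2j+2}$ for all $j$.} By induction, all components are trivial at time $2j$. Step $2j+1$ creates a $2$-path with tokens $a<b$, and $b_{2j+2}=b$. If that step was a deletion, the next step is forced to delete the other edge. If it was an insertion and $\tau_{2j+2}\ne(a\,b)$, we get a $3$-path with $b$ in the middle. Then step $2j+3$ is a walk that isolates $b$ and leaves a $2$-path, which is impossible at a clean time.

\smallskip
\emph{Classification.} Each pair of steps is thus an opening of a double edge or a link that creates one. By transitivity the $d-1$ transpositions form a tree, so they are distinct. Hence no token is used again after a link, and the openings are exactly the $2$-cycles of $\gamma$.

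Call the cycles of $\gamma$ \emph{units}, and order them by their largest elements, their \emph{tops}. A link $(a\,b)$ with $a<b$ comes after the openings of the units of $a$ and $b$. So $b$ is a top, and the unit of $a$ is lower than that of $b$. Each top is in at most one link, and there is one link fewer than there are units. Therefore the top of every unit except the lowest is linked to an element of a lower unit that is in no other link.

Conversely, any such choice of $\gamma$ and links gives exactly one real monotone factorization. We sort the pairs by their larger entries, and put an opening before a link with the same larger entry.

These sequences of transpositions are pairwise different, because $d\ge3$ and, of two adjacent edges of the tree, the earlier one is the opening. By Construction \ref{con:moves}, each sequence is real for every $S$, with a suitable involution. So the minimum is attained at the alternating sequences.

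\smallskip
\emph{Enumeration.} Add the units in increasing order. The number of unlinked elements starts at the size of the lowest unit. It is unchanged by a $2$-cycle and drops by one at a fixed point.

For $d=2m+1$, the involution $\gamma$ must therefore have exactly one fixed point. There are then $2^j$ choices of links, where $j$ is the number of $2$-cycles below the fixed point. So we count involutions with one fixed point and a marked set of $2$-cycles below it. There are $(2m+1)!!\binom mi$ such involutions with $i$ arbitrary marked $2$-cycles. By symmetry, the fixed point exceeds all marked entries in a proportion $1/(2i+1)$ of them. This gives $A_{2m+1}$.

For $d=2m+2$, the involutions without fixed points contribute $2^m(2m+1)!!$. Otherwise there are two fixed points, the larger one is $d$, and its link is forced. These contribute $A_{2m+1}$.

The last assertion follows from $(2m+1)!!\le A_{2m+1}\le A_{2m+2}\le2^{m+1}(2m+1)!!$.
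\end{proof}

\section{Application to logarithmic equivalence}\label{sec:5}

\subsection{Asymptotics for complex mixed double Hurwitz numbers}
For fixed $g$ and $k=r$, the upper bound in \eqref{eq:complex} is contained in \cite{GGN17}. To make it uniform we use the standard encoding of a map by a spanning tree of its dual.

\begin{proof}[Proof of \eqref{eq:complex}]
Attach to a factorization the following connected ribbon graph. It has white vertices $1,\dots,d$ and an edge $e_i=a_ib_i$ for each $i$. For each cycle of $\sigma_1$ it has a black vertex, joined to the elements of the cycle in their cyclic order. At a white vertex the edge to the black vertex comes first, and the edges $e_i$ follow in order of increasing $i$. The faces correspond to the cycles of $\sigma_1\tau_r\cdots\tau_1$, so there are $l(\mu)$ of them.

The edges at black vertices form a forest, whose complement in the surface is connected. So some spanning tree of the dual graph crosses only edges $e_i$. Delete these $l(\mu)-1$ edges. What remains has one face and contains $l(\lambda)+2g-1$ of the $e_i$. It is determined by $\sigma_1$, the sequence $(b_i)$, the set of retained indices, and their $a_i$. The deleted edges are non-crossing chords of the face, so they are described by a word of length $2(d+r)$ in three letters.

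The ribbon graph and $(b_i)$ determine the factorization, since $e_i$ is the first edge at $b_i$ other than the black edge and $e_1,\dots,e_{i-1}$. There are at most $2^dd!/l(\lambda)!\le2^dd^{d-l(\lambda)}$ choices of $\sigma_1$. Therefore
\[
\HC_g(\lambda,\mu;k)\le2^dd^{d-l(\lambda)}\cdot2^{d+r}d^{r-k}\cdot2^rd^{l(\lambda)+2g}\cdot9^{d+r}=36^{d+r}d^{\,d+2g+r-k}.
\]

For the lower bound put $r_0=r-2g$, $k_0=\min(k,r_0)$ and $N=\lceil d/\log d\rceil$. When all signs are positive, $\gamma$ conjugates each $\pi_i$ to its inverse. By transitivity it is then determined by the factorization and by $\gamma(1)$. So \eqref{eq:real} gives
\[
\HC_0(\lambda,\mu;k_0)\ge d^{\,d+r_0-k_0}e^{-O(d+n\log d)}.
\]
After step $k_0$ of such a factorization, insert a word of $2g$ transpositions of the $N$ largest labels whose product is the identity. Require its first $k-k_0$ letters to have the form $(a\,d)$. The result is a $k$-mixed factorization of genus $g$.

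Every even permutation of these $N$ labels is a product of exactly $2N$ transpositions $(a\,d)$, since a $p$-cycle needs at most $p+1$ of them. So if $g\ge N$, the condition on the product does not restrict the first $2g-2N$ letters. Hence there are at least $(N/2)^{4g-(k-k_0)-4N}$ words, and this bound is trivial if $g<N$. Multiplying the two bounds gives \eqref{eq:complex}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Here $d=m+O(1)$, $r=2m+O(1)$ and $E=O(m)$, and a simple sequence changes sign at most once. The second line of (2) follows from Theorem \ref{thm:exact}. All other statements follow from Theorem \ref{thm:uniform}.
\end{proof}

\subsection{The range of logarithmic equivalence}

\begin{corollary}\label{cor:range}
Consider a sequence of data as in Theorem \ref{thm:uniform}, with $d\to\infty$ and $n=o(d)$. Then
\[
\frac{\log\HR_g(\lambda,\mu;S,k)}{\log\HC_g(\lambda,\mu;k)}=1-\frac g{d+2g+r-k}+o(1).
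\]
This ratio tends to $1$ if and only if $g=o(d)$.
\end{corollary}

\begin{proof}
We have $E=o((d+g)\log d)$ and $0\le r-k\le2d+2g$.
\end{proof}

\begin{proposition}\label{prop:sharp}
\begin{enumerate}
\item Let $\mu=(p,1^{d-p})$ with $2\le p\le d$. Then $\HR_0(1^d,\mu)\le d^{\,d-p/2}e^{O(d)}$, whereas $\HC_0(1^d,\mu)\ge(d-1)!$.
\item For large $d$ we have $\HR_0(1^d,1^d)\le0.92^d\,\HC_0(1^d,1^d)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take all signs positive. There are no turns, $M_-=\gamma$ throughout, and initially $M_+=\gamma$. We use units and tops as in the proof of Theorem \ref{thm:exact}.

(1) The final $p$-path consists of at least $p/2$ units, connected by positive edges. The last insertion of each such edge is a merging step, because in genus zero a circuit that has been closed is never broken. Before this insertion, the initial positive edges at its ends were deleted. So its larger token is the top of the higher of the two units.

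Hence no unit of the path is adjacent to two lower ones, and the tops first decrease and then increase along the path. Given $\gamma$, there are thus $e^{O(d)}$ possibilities for the path and for the positions of these steps. Once these are fixed, each of the steps is determined by $b_i$. This saves a factor $d^{p/2-1}$ in the proof of Proposition \ref{prop:upper}.

For the complex bound, choose any $a_b<b$ for $b=2,\dots,d$. In increasing order of $b$, take $(a_b\,b)$ once if $b\le p$ and twice if $b>p$.

(2) The final state equals the initial one, and an edge with larger token $b$ changes only at steps with $b_i=b$. So for each $b$ these steps restore the initial state. There are no such steps unless $b$ is a top. They consist of repeated transpositions $(a\,b)(a\,b)$, preceded and followed by $(\gamma(b)\,b)$ if $\gamma(b)\neq b$.

If $\gamma$ has $j$ two-cycles, there are $d-1-j$ repeated pairs, distributed among $d-j$ tops. Thus
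\[
\HR_0(1^d,1^d)\le\sum_j\frac{d^{2j}}{2^jj!}(4d)^{d-j}\le(4e^{1/8}d)^d.
\]
By \cite[Theorem 1.1]{GGN13}, $\HC_0(1^d,1^d)=2^d(3d-3)!/(2d)!$, which is $(27d/(2e))^de^{O(\log d)}$. It remains to note that $8e^{9/8}/27<0.92$.
\end{proof}

\end{document}
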